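\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathbf L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
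\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\coker}{coker}

\title{Silting-Discreteness and the Skolem Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a trivial extension of a silting-discrete dg algebra has the same silting theory as the algebra itself, and we show that the answer can be arithmetic. To a linear recurrence sequence we attach a finite-dimensional graded algebra with two simple modules which is silting-discrete if and only if the sequence has no zero. An algorithm for silting-discreteness would therefore solve the two-sided Skolem problem. Moreover, silting-discreteness is not a constructible condition in flat families, and there is a graded ring which is silting-discrete exactly in characteristic zero.
\end{abstract}
\maketitle

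\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A dg algebra is \emph{silting-discrete} if it has, up to shift, finitely many silting objects of each length \cite{Ai13}. This condition plays the role of finite representation type in silting theory, and classifying the algebras that satisfy it is a basic problem of the subject. Classifications are known for graded path algebras \cite{Fu26b} and for graded gentle algebras \cite{CJSW}; see also \cite{AH24,FX26}. They take the form of finite combinatorial tests. In another direction, Fushimi \cite{Fu26a} proved that a dg algebra over a complete local base has the same silting poset as its derived closed fiber. Thus thickening an algebra along a central base does not affect its silting theory.

Two questions remain. Which thickenings, central or not, leave silting theory unchanged? And can one expect a finite test for silting-discreteness in general? For instance, is it an open condition, as finite representation type is by Gabriel's theorem \cite{Ga75}? We answer the first question for trivial extensions of silting-discrete algebras, and use the answer to show that silting-discreteness is not open and is at least as hard as a well-known problem in number theory.

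Our first result is the criterion. For an object $X$ of a derived category, let $\Susp(X)$ be the smallest subcategory that contains $X$ and is closed under suspension, extensions and coproducts.

\begin{main}(= Theorem~\ref{thm:criterion})\label{main:criterion}
Let $B$ be a silting-discrete proper non-positive dg algebra over a field, and let $J$ be a proper non-positive dg $B$-bimodule. The following are equivalent.
\begin{itemize}
\item[(1)] Extension of scalars induces a poset isomorphism $\silt B\xrightarrow{\sim}\silt(B\ltimes J)$.
\item[(2)] $\Hom(T,\Sigma^{>0}T\otimes^{\LL}_BJ)=0$ for every $T\in\silt B$.
\item[(3)] $X\otimes^{\LL}_BJ\in\Susp(X)$ for every indecomposable summand $X$ of a silting object.
\item[(4)] $B\ltimes(J\oplus J)$ is silting-discrete.
\end{itemize}
\end{main}

Condition (3) says that $J$ acts on each indecomposable summand in the way a base ring would. So Theorem~\ref{main:criterion} is a converse to base-change invariance. The condition involves infinitely many objects, and our main result shows that it cannot be replaced by anything simple. A \emph{linear recurrence sequence of order $m$} is a sequence $u=(u_n)_{n\in\ZZ}$ satisfying
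\[
u_{n+m}=c_{m-1}u_{n+m-1}+\dots+c_0u_n\qquad(n\in\ZZ)
\]
for some constants $c_i$ with $c_0\ne0$.

\begin{main}(= Theorem~\ref{thm:recurrence})\label{main:recurrence}
Let $u$ be a linear recurrence sequence of order $m$ in a field, with $u_0=1$. There is an explicit graded algebra $A(u)$ of dimension $8m+4$, with two simple modules and concentrated in degrees $0,-2,-4$, such that
\[
A(u)\text{ is silting-discrete}\quad\Longleftrightarrow\quad u_n\ne0\text{ for all }n\in\ZZ.
\]
\end{main}

The \emph{two-sided Skolem problem}, or Bi-Skolem problem, asks for an algorithm that decides whether a rational linear recurrence sequence has a zero in $\ZZ$. To our knowledge it is open; see \cite{LLN22,BLN22}. By Theorem~\ref{main:recurrence}, any effective classification of silting-discrete graded algebras with two simple modules would solve it. We also obtain unconditionally that silting-discreteness is coNP-hard (Corollary~\ref{cor:Skolem}).

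The construction works in families. This gives our third result, which shows how differently closed and generic fibers can behave.

\begin{main}(= Theorem~\ref{thm:families})\label{main:families}
\begin{itemize}
\item[(1)] There is a graded $\CC[x]$-algebra, free of rank $20$, whose fiber at $a\in\CC$ is silting-discrete if and only if $a\notin\{\pm1,\pm\frac12,\pm\frac13,\dots\}$.
\item[(2)] There is a graded ring $A$, free of rank $28$ over $\ZZ$, such that for a field $k$ the algebra $A\otimes k$ is silting-discrete if and only if $k$ has characteristic zero.
\end{itemize}
\end{main}

The algebra $A(u)$ is a trivial extension of a graded Kronecker algebra, whose perfect derived category is a graded form of the derived category of $\PP^1$. The bimodule sends $\OO(n)$ to a vector bundle obtained by modifying a sum of line bundles at two points. The relative position of the two modifications changes with $n$, and the bundle splits into copies of $\OO(n)$ precisely when $u_n\ne0$.

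Two limitations should be stated. We do not prove that silting-discreteness is undecidable, only that deciding it would settle the two-sided Skolem problem. Also, our algebras have nonzero components in negative degrees, and we do not know whether Theorems~\ref{main:recurrence} and~\ref{main:families} have analogues for algebras concentrated in degree zero.

\medskip
\noindent{\bf Organization.}
Section~\ref{section:pre} recalls the silting theory that we use. Theorem~\ref{main:criterion} is proved in Section~\ref{section:ext}, and Theorems~\ref{main:recurrence} and~\ref{main:families} in Section~\ref{section:rec}. Section~\ref{section:relation} discusses related work.

\medskip
\noindent{\bf Conventions and notation.}
The letter $k$ denotes an arbitrary field, and modules are right modules. A dg algebra or bimodule over $k$ is \emph{proper} if its total cohomology is finite-dimensional, and \emph{non-positive} if $H^{>0}=0$. A graded algebra is regarded as a dg algebra with zero differential. We write $\Sigma$ for the suspension and $\mathcal U\ast\mathcal V$ for the class of extensions of objects of $\mathcal V$ by objects of $\mathcal U$.

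%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{section:pre}

\subsection{Silting objects}

Let $A$ be a proper non-positive dg algebra. The category $\per(A)$ is Hom-finite and Krull--Schmidt. An object $T$ is \emph{presilting} if $\Hom(T,\Sigma^{>0}T)=0$, and \emph{silting} if also $\thick T=\per(A)$. We identify silting objects with the same additive closure and represent them by basic objects. They form a poset $\silt A$, where $T\ge U$ means $\Hom(T,\Sigma^{>0}U)=0$.

\begin{dfn}
For $d\ge0$, put $\silt^dA:=\{T\in\silt A\mid A\ge T\ge\Sigma^dA\}$. We call $A$ \emph{silting-discrete} if $\silt^dA$ is finite for every $d$.
\end{dfn}

Every silting object has a shift in some $\silt^dA$. So $A$ is silting-discrete if and only if every interval in $\silt A$ is finite.

\begin{prop}\label{prop:silting}
Let $T,V\in\silt A$.
\begin{itemize}
\item[(1)] \cite[Proposition~2.23]{AI12}, \cite[Section~3]{Ai13} We have $T\ge V\ge\Sigma^dT$ if and only if $V\in\add T\ast\Sigma\add T\ast\dots\ast\Sigma^d\add T$. In particular, a triangle functor that sends $T$ and $V$ to silting objects preserves the relation $T\ge V$.
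\item[(2)] \cite[Theorem~2.31]{AI12} Let $T=X\oplus U$, and let $X\to U'\to X^*\to\Sigma X$ be a triangle whose first map is a left $\add U$-approximation. Then $X^*\oplus U$ is silting and $T\ge X^*\oplus U\ge\Sigma T$. It is called a \emph{left mutation} of $T$, and it is \emph{irreducible} if $X$ is indecomposable.
\item[(3)] \cite[Proposition~2.36]{AI12} If $T>V$, then there is an irreducible left mutation $T'$ of $T$ with $T>T'\ge V$.
\item[(4)] \cite{BY13,IJY14} The silting objects $V$ with $T\ge V\ge\Sigma T$ are in bijection with the two-term silting complexes over $\End(T)$. The cone of a map $T^{-1}\to T^0$ in $\add T$ corresponds to the complex $\Hom(T,T^{-1})\to\Hom(T,T^0)$.
\end{itemize}
\end{prop}

By (3), if $A$ is silting-discrete, then every silting object is reached from a shift of $A$ by finitely many irreducible left mutations.

\begin{prop}\label{prop:two-term}
Let $E$ be a finite-dimensional algebra.
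\begin{itemize}
\item[(1)] \cite[Theorem~6.5]{DIJ19} A two-term presilting complex over $E$ is determined up to homotopy equivalence by its class in $K_0(\proj E)$.
\item[(2)] \cite{DIJ19}, \cite[Theorem~4.7]{As21} If $E$ has only finitely many two-term silting complexes, then every element of $K_0(\proj E)$ is the class of a two-term presilting complex.
\end{itemize}
\end{prop}

\subsection{Trivial extensions}

Let $B$ be a proper non-positive dg algebra and $J$ a proper non-positive dg $B$-bimodule. The \emph{trivial extension} $A=B\ltimes J$ is $B\oplus J$ with $J^2=0$. For $X\in\per(B)$, put
\[
\Phi X:=X\otimes^{\LL}_BJ,\qquad X_A:=X\otimes^{\LL}_BA.
\]
The projection $A\to B$ gives $X_A\otimes^{\LL}_AB\simeq X$. By adjunction,
\begin{equation}\label{eq:Hom}
\Hom_{\D(A)}(X_A,\Sigma^iY_A)\simeq\Hom_{\D(B)}(X,\Sigma^iY)\oplus\Hom_{\D(B)}(X,\Sigma^i\Phi Y).
\end{equation}
In degree zero, composition is given by $(g,\eta)\circ(f,\xi)=(gf,\Phi(g)\xi+\eta f)$. In particular,
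\begin{equation}\label{eq:End}
\End(X_A)\simeq\End(X)\ltimes\Hom(X,\Phi X).
\end{equation}
Hence $X\mapsto X_A$ preserves indecomposability and reflects isomorphism classes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Silting theory of trivial extensions}\label{section:ext}

We keep $B$, $J$ and $\Phi$ as above, and assume throughout this section that $B$ is silting-discrete.

\begin{dfn}
A silting object $T\in\per(B)$ is \emph{$J$-admissible} if $\Hom(T,\Sigma^{>0}\Phi T)=0$.
\end{dfn}

By \eqref{eq:Hom}, $T$ is $J$-admissible if and only if $T_{B\ltimes J}$ is silting. The object $B$ is $J$-admissible. The condition does not change when $T$ is shifted or when $J$ is replaced by $J\oplus J$.

\subsection{Invariance}

\begin{prop}\label{prop:invariance}
Let $A=B\ltimes J$ and $d\ge0$. If every object of $\silt^{d+1}B$ is $J$-admissible, then $T\mapsto T_A$ is a poset isomorphism $\silt^dB\xrightarrow{\sim}\silt^dA$.
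\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:silting}(1) to the functors $-\otimes^{\LL}_BA$ and $-\otimes^{\LL}_AB$. It shows that $T\mapsto T_A$ is an order embedding of $\silt^{d+1}B$ into $\silt A$ which sends $\silt^dB$ into $\silt^dA$. It remains to prove surjectivity.

We first compare mutations. Let $T=X\oplus U\in\silt^dB$ with $X$ indecomposable, and let $T'=X^*\oplus U$ be the left mutation given by a triangle $X\to U'\to X^*\to\Sigma X$. Then $T'\in\silt^{d+1}B$, so $T'_A$ is silting. Thus $\Hom(X^*_A,\Sigma U_A)=0$, and $X_A\to U'_A$ is a left $\add U_A$-approximation. Therefore $T'_A$ is the left mutation of $T_A$ at $X_A$. By \eqref{eq:End}, every irreducible left mutation of $T_A$ arises in this way.

Now let $V\in\silt^dA$. Since $B_A=A\ge V$ and $\silt^dB$ is finite, we can choose $T\in\silt^dB$ minimal with $T_A\ge V$. Suppose that $T_A\ne V$. By Proposition~\ref{prop:silting}(3) and the previous paragraph, there is $T'\in\silt^{d+1}B$ with $T>T'$ and $T'_A\ge V$. Then $T'_A\ge\Sigma^dA$, so $T'\ge\Sigma^dB$. This contradicts the minimality of $T$.
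\end{proof}

\subsection{Failure of admissibility}

The next lemma concerns ordinary algebras. It says that one obstruction, once doubled, produces infinitely many silting complexes.

\begin{lem}\label{lem:double}
Let $E$ be a finite-dimensional algebra, $N$ a finite-dimensional $E$-bimodule, and $P=(P^{-1}\xrightarrow{f}P^0)$ a basic two-term silting complex over $E$. Suppose that
\[
L:=\Hom_{\mathcal K(E)}(P,\Sigma P\otimes_EN)\ne0.
\]
Then $\widetilde E:=E\ltimes(N\oplus N)$ has infinitely many two-term silting complexes.
\end{lem}
\begin{proof}
Suppose that it has finitely many. Identify $K_0(\proj\widetilde E)$ with $K_0(\proj E)$. By Proposition~\ref{prop:two-term}(2), there is a two-term presilting complex $\widetilde P=(\widetilde P^{-1}\xrightarrow{\tilde f}\widetilde P^0)$ with the same class as $P$. Being presilting means that the map
\begin{equation}\label{eq:homotopy}
\End(\widetilde P^0)\oplus\End(\widetilde P^{-1})\longrightarrow\Hom(\widetilde P^{-1},\widetilde P^0),\qquad(x,y)\longmapsto x\tilde f-\tilde fy
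\end{equation}
is surjective. This property passes to $\widetilde P\otimes_{\widetilde E}E$, which is therefore homotopy equivalent to $P$ by Proposition~\ref{prop:two-term}(1). Taking both complexes minimal, we may assume that
\[
\widetilde P^i=P^i\otimes_E\widetilde E,\qquad\tilde f=(f,\xi_1,\xi_2),\qquad\xi_1,\xi_2\in\Hom_E(P^{-1},P^0\otimes_EN).
\]

Let $\eta_1,\eta_2\in\Hom_E(P^{-1},P^0\otimes_EN)$. By surjectivity of \eqref{eq:homotopy}, we can write $(0,\eta_1,\eta_2)=x\tilde f-\tilde fy$ with $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1,y_2)$. In components, this reads
\[
x_0f=fy_0,\qquad\eta_i=(x_0\otimes N)\xi_i-\xi_iy_0+x_if-(f\otimes N)y_i\quad(i=1,2).
\]
The first equation says that $(x_0,y_0)$ is an endomorphism of $P$. The last two terms of the second equation vanish in $L$. Put $\Gamma:=\End_{\mathcal K(E)}(P)$, so that $L$ is a $\Gamma$-bimodule. We have shown that the map
\[
\Gamma\longrightarrow L\oplus L,\qquad\varphi\longmapsto(\varphi\xi_1-\xi_1\varphi,\ \varphi\xi_2-\xi_2\varphi)
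\]
is surjective.

Let $\bar L$ be a simple quotient bimodule of $L$. Since $\Gamma$ is basic, it is a product of division algebras modulo its radical. It acts on $\bar L$ through one factor $D$ on the left and one factor $D'$ on the right. The surjection $\Gamma\to\bar L\oplus\bar L$ factors through the image of $\Gamma$ in $D\times D'$, and it kills the identity. Hence
\[
2\dim_k\bar L<\dim_kD+\dim_kD'.
\]
This is impossible, because $\bar L$ is a nonzero module over both $D$ and $D'$.
\end{proof}

\begin{prop}\label{prop:failure}
If $A=B\ltimes(J\oplus J)$ is silting-discrete, then every silting object of $\per(B)$ is $J$-admissible.
\end{prop}
\begin{proof}
Every silting object is reached from a shift of $B$ by irreducible left mutations. So it suffices to show that a left mutation $V$ of a $J$-admissible object $T$ is $J$-admissible.

Write $V$ as the cone of a map $f\colon T^{-1}\to T^0$ in $\add T$. Since $\Hom(T,\Sigma^{>0}\Phi T)=0$, the long exact sequences in the two variables give $\Hom(V,\Sigma^{\ge2}\Phi V)=0$. They also identify $\Hom(V,\Sigma\Phi V)$ with the cokernel of
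\[
\Hom(T^0,\Phi T^0)\oplus\Hom(T^{-1},\Phi T^{-1})\longrightarrow\Hom(T^{-1},\Phi T^0),\qquad(x,y)\longmapsto xf-\Phi(f)y.
\]
Put $E:=\End(T)$ and $N:=\Hom(T,\Phi T)$. Let $P$ be the two-term silting complex over $E$ that corresponds to $V$. The cokernel above is $\Hom_{\mathcal K(E)}(P,\Sigma P\otimes_EN)$.

The object $T_A$ is silting, and $\End(T_A)=E\ltimes(N\oplus N)$ by \eqref{eq:End}. As $A$ is silting-discrete, this algebra has finitely many two-term silting complexes by Proposition~\ref{prop:silting}(4). Lemma~\ref{lem:double} now gives $\Hom(V,\Sigma\Phi V)=0$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
The following are equivalent.
\begin{itemize}
\item[(1)] Extension of scalars induces a poset isomorphism $\silt B\xrightarrow{\sim}\silt(B\ltimes J)$.
\item[(2)] Every silting object of $\per(B)$ is $J$-admissible.
\item[(3)] $\Phi X\in\Susp(X)$ for every indecomposable summand $X$ of a silting object of $\per(B)$.
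\item[(4)] $B\ltimes(J\oplus J)$ is silting-discrete.
\end{itemize}
\end{thm}
\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from \eqref{eq:Hom}, and $(2)\Rightarrow(1)$ from Proposition~\ref{prop:invariance} for all $d$. The same proposition for $J\oplus J$ gives $(2)\Rightarrow(4)$, and $(4)\Rightarrow(2)$ is Proposition~\ref{prop:failure}.

$(3)\Rightarrow(2)$: For $T\in\silt B$, put $\mathcal U_T:=\{Y\in\D(B)\mid\Hom(T,\Sigma^{>0}Y)=0\}$. This class is closed under suspension, extensions and coproducts. So it contains $\Susp(X)$ for every summand $X$ of $T$, and hence it contains $\Phi T$.

$(2)\Rightarrow(3)$: Let $T=X\oplus U$ be silting. The class $\Susp(X)$ is the aisle of a $t$-structure on $\D(B)$ \cite[Theorem~A.1]{AJS03}. So there is a triangle
\[
Y_0\longrightarrow\Phi X\longrightarrow Y\longrightarrow\Sigma Y_0
\]
with $Y_0\in\Susp(X)$ and $\Hom(X,\Sigma^{\le0}Y)=0$. We show that $Y=0$.

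Let $T'$ be any silting object having $X$ as a summand. Then $Y_0\in\mathcal U_{T'}$, and $\Phi X\in\mathcal U_{T'}$ by (2). Hence $Y\in\mathcal U_{T'}$. In particular, $\Hom(X,\Sigma^iY)=0$ for all $i\in\ZZ$.

Put $U_0:=U$, and let $U_{s+1}$ be the cone of a left $\add X$-approximation of $U_s$. Each $X\oplus U_s$ is silting. Since all shifts of $X$ are orthogonal to $Y$, we have
\[
\Hom(\Sigma^sU,\Sigma^iY)\simeq\Hom(U_s,\Sigma^iY)=0\qquad(s\ge0,\ i>0).
\]
Thus $\Hom(T,\Sigma^iY)=0$ for all $i\in\ZZ$, and so $Y=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear recurrence sequences}\label{section:rec}

From now on, $B$ denotes the graded Kronecker algebra with idempotents $e_0,e_1$ and
\[
e_1Be_0=k\alpha\oplus k\beta,\qquad|\alpha|=0,\quad|\beta|=-2.
\]

\subsection{The graded Kronecker algebra}

Let $\PP^1$ have homogeneous coordinates $\alpha,\beta$, and put $p:=\{\beta=0\}$ and $q:=\{\alpha=0\}$. The degrees of $\alpha$ and $\beta$ define a $\mathbb G_m$-action with fixed points $p$ and $q$. By a \emph{graded sheaf} we mean an equivariant coherent sheaf, and we call the resulting degree the \emph{internal degree}.

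We have $B=\End(\OO\oplus\OO(1))$. The functor $\mathbf R\!\Hom(\OO\oplus\OO(1),-)$ is an equivalence from the bounded derived category of graded sheaves to that of finite-dimensional graded $B$-modules. Composing it with totalization, we regard graded sheaves as objects of $\per(B)$. Then $\OO(j)=e_jB$ for $j=0,1$, short exact sequences give triangles, and lowering internal degrees by $2$ becomes $\Sigma^2$. Totalizing Hom complexes between graded projective resolutions gives
\begin{equation}\label{eq:total}
\Hom_{\per(B)}(\mathcal F,\Sigma^n\mathcal F')=\bigoplus_{i+j=n}\Ext^i(\mathcal F,\mathcal F')^j,
\end{equation}
where the superscript $j$ denotes internal degree; compare \cite{KY18}. The Koszul sequences give triangles
\begin{equation}\label{eq:Koszul}
\Sigma^2\OO(n-1)\xrightarrow{(\beta,-\alpha)^t}\OO(n)\oplus\Sigma^2\OO(n)\xrightarrow{(\alpha,\beta)}\OO(n+1)\longrightarrow\qquad(n\in\ZZ).
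\end{equation}
Put $C:=\coker(\alpha\colon\OO\to\OO(1))$. It is supported at $q$ and spanned by $\beta$, in internal degree $-2$.

The following is known (see \cite{AH24,Fu26b,KY18}); we include the short proof.

\begin{lem}\label{lem:Kronecker}
\begin{itemize}
\item[(1)] Every indecomposable presilting object of $\per(B)$ is a shift of $C$ or of some $\OO(n)$.
\item[(2)] $B$ is silting-discrete.
\item[(3)] $\OO(n)\oplus\Sigma\OO(n+1)$ is silting for every $n\in\ZZ$.
\end{itemize}
\end{lem}
\begin{proof}
$(1)$: Since $B$ is hereditary, every object of $\per(B)$ is isomorphic to its cohomology. Graded $B$-modules are representations of a union of lines of type $A_\infty^\infty$, so they are sums of string modules. Therefore an indecomposable object is a shift of some $\OO(n)$, of $k[z]/(z^r)$ at $p$, or of $k[t]/(t^r)$ at $q$. Here $z=\beta/\alpha$ has degree $-2$ and $t=\alpha/\beta$ has degree $2$.

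The sheaf $k[z]/(z^r)$ has a nonzero class in $\Ext^1$ of internal degree $2r$. For $r\ge2$, the sheaf $k[t]/(t^r)$ has the nonzero endomorphism $t$ of degree $2$. By \eqref{eq:total}, these objects are not presilting.

$(2)$: By Proposition~\ref{prop:silting}(1), an object of $\silt^dB$ has cohomology in degrees $[-d-2,0]$. The degrees occurring in $H^*(\PP^1,\OO(n))$ span an interval of length at least $2(|n|-2)$ when $|n|\ge2$. So only finitely many of the objects in (1) can be summands of objects of $\silt^dB$.

$(3)$: The object is presilting by \eqref{eq:total}, and it generates by \eqref{eq:Koszul}.
\end{proof}

\subsection{The bimodule of a recurrence}

\begin{dfn}\label{dfn:datum}
A \emph{recurrence datum} of rank $m$ over a commutative ring $K$ consists of $W=K^m$, an automorphism $\sigma$ of $W$, a vector $\ell\in W$, and a linear form $h\colon W\to K$ with $h(\ell)=1$. Put
\[
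u_n:=h(\sigma^n\ell)\quad(n\in\ZZ),\qquad H:=\ker h.
\]
Define a graded bimodule $J$ over the graded Kronecker algebra $B$ over $K$ by
\begin{align*}
e_0Je_0&=\alpha H\oplus\beta K\ell,&e_0Je_1&=0,\\
e_1Je_0&=\alpha^2H\oplus\alpha\beta W\oplus\beta^2K\sigma\ell,&e_1Je_1&=\alpha H\oplus\beta K\sigma\ell.
\end{align*}
These are graded subspaces of $K[\alpha,\beta]\otimes_KW$, with $W$ in degree zero. The arrows $\alpha$ and $\beta$ act on the right, $e_1Je_1\to e_1Je_0$, by multiplication. They act on the left, $e_0Je_0\to e_1Je_0$, by $\alpha\otimes1$ and $\beta\otimes\sigma$. Put
\[
A(u):=B\ltimes(J\oplus J).
\]
\end{dfn}

The algebra $A(u)$ is projective of rank $8m+4$ over $K$, and it is concentrated in degrees $0,-2,-4$. Its formation commutes with base change. Over a field it has two simple modules, up to degree shift.

Every linear recurrence sequence of order $m$ with $u_0=1$ comes from a datum of rank $m$. Indeed, take $\ell=(u_0,\dots,u_{m-1})$, let $\sigma$ be the companion matrix, and let $h$ be the first coordinate. For a sequence given by a recurrence, $A(u)$ refers to this datum.

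Fix a datum over a field $k$. For $n\in\ZZ$, define a graded sheaf by
\[
\G_n:=\{w\in\OO(n+1)\otimes W\mid w(p)\in H,\ w(q)\in k\sigma^n\ell\}.
\]
The maps $\alpha\otimes1$ and $\beta\otimes\sigma$ send $\G_n$ to $\G_{n+1}$, and they commute. The first is an isomorphism away from $q$, and the second is an isomorphism away from $p$. So their Koszul complex is exact, and we obtain triangles
\begin{equation}\label{eq:KoszulG}
\Sigma^2\G_{n-1}\xrightarrow{(\beta\sigma,-\alpha)^t}\G_n\oplus\Sigma^2\G_n\xrightarrow{(\alpha,\beta\sigma)}\G_{n+1}\longrightarrow\qquad(n\in\ZZ).
\end{equation}

\begin{lem}\label{lem:splitting}
There are isomorphisms
\[
\G_n\simeq
\begin{cases}
\OO(n)^{\oplus m-1}\oplus\Sigma^2\OO(n)&\text{if }u_n\ne0,\\
\OO(n+1)\oplus\OO(n)^{\oplus m-2}\oplus\Sigma^2\OO(n-1)&\text{if }u_n=0.
\end{cases}
\]
\end{lem}
\begin{proof}
If $u_n\ne0$, then $W=H\oplus k\sigma^n\ell$. The two conditions defining $\G_n$ say that the first component vanishes at $q$ and the second at $p$. Hence
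\[
\G_n=(\alpha\OO(n)\otimes H)\oplus(\beta\OO(n)\otimes\sigma^n\ell).
\]
If $u_n=0$, write $H=k\sigma^n\ell\oplus H'$ and $W=H\oplus kw$. In the same way,
\[
\G_n=(\OO(n+1)\otimes\sigma^n\ell)\oplus(\alpha\OO(n)\otimes H')\oplus(\alpha\beta\OO(n-1)\otimes w).\qedhere
\]
\end{proof}

We now compute the functor $\Phi=-\otimes^{\LL}_BJ$.

\begin{lem}\label{lem:Phi}
\begin{itemize}
\item[(1)] $\Phi\OO(n)\simeq\G_n$ for every $n\in\ZZ$.
\item[(2)] $\Phi C$ is an iterated extension of $m-1$ copies of $C$ and one copy of $\Sigma^2C$.
\end{itemize}
\end{lem}
\begin{proof}
$(1)$: The space $\Hom(\OO(i),\G_j)$ consists of the $W$-valued forms of degree $r=j+1-i$ whose coefficient of $\alpha^r$ lies in $H$ and whose coefficient of $\beta^r$ lies in $k\sigma^j\ell$. For $i,j\in\{0,1\}$, this is $e_jJe_i$; for $(i,j)=(1,0)$ we use $H\cap k\ell=0$. Moreover, $\Ext^1(\OO(i),\G_j)=0$ for these $i,j$, by Lemma~\ref{lem:splitting} and $u_0\ne0$. Hence
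\[
\Phi\OO(j)=e_jJ\simeq\G_j\qquad(j=0,1).
\]
By the definition of the left action on $J$, the maps $\Phi(\alpha)$ and $\Phi(\beta)$ become $\alpha$ and $\beta\sigma$.

Suppose that we have such isomorphisms for $n-1$ and $n$, compatible with the two maps between them. Apply $\Phi$ to \eqref{eq:Koszul} and compare with \eqref{eq:KoszulG}. Completing the first square to an isomorphism of triangles gives $\Phi\OO(n+1)\simeq\G_{n+1}$, compatibly with the two maps from $n$ to $n+1$. Similarly, completing the second square passes from $(n,n+1)$ to $(n-1,n)$. The claim follows by induction in both directions.

$(2)$: By the first paragraph, $\Phi C$ is the cokernel of the injective map $\alpha\colon\G_0\to\G_1$. It is supported at $q$. On the chart $\beta\ne0$, with $t=\alpha/\beta$, we have
\[
\G_1=\beta^2(k\sigma\ell+tW[t]),\qquad\alpha\G_0=\beta^2(kt\ell+t^2W[t]).
\]
So the cokernel has dimension $1$ in internal degree $-4$ and dimension $m-1$ in internal degree $-2$. Its composition factors are therefore as stated.
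\end{proof}

\begin{thm}\label{thm:recurrence}
For a recurrence datum over a field, the following are equivalent.
\begin{itemize}
\item[(1)] $A(u)$ is silting-discrete.
\item[(2)] Extension of scalars induces a poset isomorphism $\silt B\xrightarrow{\sim}\silt A(u)$.
\item[(3)] $u_n\ne0$ for all $n\in\ZZ$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Kronecker}(2) we may apply Theorem~\ref{thm:criterion} to $J$ and to $J\oplus J$. It shows that (1) and (2) are both equivalent to the $J$-admissibility of all silting objects of $\per(B)$.

Suppose that $u$ has no zero. By Lemmas~\ref{lem:splitting} and~\ref{lem:Phi}, we have $\Phi X\in\Susp(X)$ for $X=C$ and for every $X=\OO(n)$. By Lemma~\ref{lem:Kronecker}(1), condition (3) of Theorem~\ref{thm:criterion} holds.

Suppose that $u_n=0$. By the same two lemmas, $\OO(n+1)$ is a summand of $\Phi\OO(n)$. Hence
\[
\Hom(\Sigma\OO(n+1),\Sigma\Phi\OO(n))\ne0,
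\]
and the silting object $\OO(n)\oplus\Sigma\OO(n+1)$ is not $J$-admissible.
\end{proof}

\subsection{Decision problems and families}

\begin{cor}\label{cor:Skolem}
Consider the problem of deciding, from its structure constants, whether a finite-dimensional non-positively graded $\QQ$-algebra with two simple modules is silting-discrete.
\begin{itemize}
\item[(1)] The two-sided Skolem problem reduces to it in polynomial time.
\item[(2)] It is coNP-hard.
\end{itemize}
\end{cor}
\begin{proof}
$(1)$: If $u_0=0$, the sequence has a zero. Otherwise divide by $u_0$, write down $A(u)$, and apply Theorem~\ref{thm:recurrence}.

$(2)$: We use an encoding in the manner of Blondel--Portier \cite{BP02}. Given a $3$-CNF formula in $r$ variables, let $p_1,\dots,p_r$ be the first $r$ primes. Let $n\in\ZZ$ encode the assignment in which the $i$-th variable is true if and only if $p_i\mid n$. Every assignment occurs. Let $u_n$ be the number of clauses that this assignment violates.

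Each clause contributes a sequence whose period is a product of at most three of the $p_i$. So $u_n=h(\sigma^n\ell)$, where $\sigma$ is a direct sum of cyclic permutation matrices of polynomial total size. If $u_0=0$, the formula is satisfiable. Otherwise divide $h$ by $u_0$. Then $A(u)$ is silting-discrete if and only if the formula is unsatisfiable.
\end{proof}

\begin{thm}\label{thm:families}
\begin{itemize}
\item[(1)] There is a graded $\CC[x]$-algebra, free of rank $20$, whose fiber $A_a$ at $a\in\CC$ is silting-discrete if and only if $a\notin\{1/n\mid n\in\ZZ,\ n\ne0\}$. For each fixed $d$, the set $\silt^dA_a$ is finite for all but finitely many $a$.
\item[(2)] There is a graded ring $A$, free of rank $28$ over $\ZZ$, such that for a field $k$ the algebra $A\otimes k$ is silting-discrete if and only if $k$ has characteristic zero.
\end{itemize}
\end{thm}
\begin{proof}
Let $w_0,\dots,w_{m-1}$ be the standard basis of $W$. Put $\ell=w_0$ and $\sigma w_i=w_i+w_{i+1}$, where $w_m=0$. Then $\sigma^n\ell=\sum_i\binom niw_i$ for all $n\in\ZZ$. If $h(w_0)=1$, then $H$ is free, and so is $A(u)$.

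$(1)$: Take $K=\CC[x]$, $m=2$ and $h=(1,x)$. Then $u_n=1+nx$, and the first assertion follows from Theorem~\ref{thm:recurrence}.

Now fix $d$. Up to shift, only finitely many $\OO(n)$ are summands of objects of $\silt^{d+1}B$. For all but finitely many $a$, we have $1+na\ne0$ for each of these $n$. For such $a$, every object of $\silt^{d+1}B$ is $J$-admissible by Lemmas~\ref{lem:splitting} and~\ref{lem:Phi}. So $\silt^dA_a$ is finite by Proposition~\ref{prop:invariance}.

$(2)$: Take $K=\ZZ$, $m=3$ and $h=(1,11,12)$. Then
\[
u_n=1+11n+12\binom n2=(2n+1)(3n+1).
\]
This sequence has no integer zero, but it has a zero modulo every prime. Apply Theorem~\ref{thm:recurrence}.
\end{proof}

The silting-discrete locus in (1) is infinite and has infinite complement, so it is not constructible. The last assertion of (1) shows that, even in dimension $20$, silting-discreteness cannot be tested on complexes of bounded length.

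%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with previous results}\label{section:relation}

Bijections of silting complexes under change of rings were established by Eisele \cite{Ei22} and Gnedin \cite{Gn22}, and the inheritance of silting-discreteness was studied by Aihara--Honma \cite{AH24}. Fushimi \cite{Fu26a} proved that, for a locally finitely generated non-positive dg algebra $A$ over a complete local noetherian base $R$ with residue field $k$, the functor $-\otimes^{\LL}_Rk$ is an isomorphism on silting posets. He extended this to $t$-structures and stability conditions in \cite{Fu26c}.

These results give sufficient conditions for invariance. In Theorem~\ref{thm:criterion}, a central base corresponds to $J=B\otimes_kV$ for a graded vector space $V$, and then condition (3) holds automatically. Our theorem is narrower in that it treats trivial extensions of silting-discrete algebras. In that setting it allows arbitrary bimodules and gives a necessary condition as well.

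Combining our examples with the closed-fiber theorem shows that the generic fiber cannot take the place of the closed one, even after excluding finitely many primes.

\begin{cor}
Let $A$ be the graded ring of Theorem~\ref{thm:families}(2). For every prime $p$, the algebra $A\otimes\QQ_p$ is silting-discrete, while the poset $\silt(A\otimes\ZZ_p)$ has an infinite interval.
\end{cor}
\begin{proof}
Since $A$ is free over $\ZZ$, the derived closed fiber of $A\otimes\ZZ_p$ is $A\otimes\FF_p$. By \cite{Fu26a}, the two algebras have isomorphic silting posets. Now apply Theorem~\ref{thm:families}(2).
\end{proof}

The classifications in \cite{Fu26b,CJSW,FX26} are stated in terms of quivers, degrees and surfaces. For fixed $m$, the algebras $A(u)$ all have the same graded dimensions $\dim e_iA(u)^ne_j$. Their silting-discreteness depends on the scalars in the multiplication table.

Several ingredients of the construction have precedents. The sheaves $\G_n$ are Hecke modifications, and $J$ is a graded version of a sheaf bimodule on $\PP^1$ in the sense of Artin--Van den Bergh \cite{AV90}. Following a rank-two bimodule through a $\ZZ$-indexed sequence of reflections is the idea behind noncommutative $\PP^1$-bundles \cite{VdB12}. That homological properties can depend on whether an orbit of scalars meets a special value is familiar from the examples of Schulz \cite{Sc86} and Jorgensen--\c{S}ega \cite{JS04}. We are not aware of an earlier connection between silting theory and zeros of recurrence sequences.

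\end{document}
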